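\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\spinc}{$Spin^c$}

\begin{document}
\title[Seiberg--Witten invariants of Riemannian foliations]{Basic Seiberg--Witten invariants without tautness or lattice hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every transversally oriented Riemannian foliation of codimension $4$ on a closed manifold, we prove that the irreducible solutions of the basic Seiberg--Witten equations are relatively compact modulo gauge and occur for only finitely many transverse \spinc-structures. We determine exactly when the whole moduli space is compact. This removes both hypotheses from the construction of invariants by Kordyukov, Lejmi and Weber. We also prove a non-vanishing theorem of Taubes type, which applies to foliations violating both hypotheses.
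\end{abstract}

\maketitle

\section{Introduction}

The Seiberg--Witten invariants of a $4$-manifold~\cite{Wit} rest on the compactness of a moduli space. The equations also make sense transversally to a Riemannian foliation $\F$ of codimension $4$ on a closed manifold $M$ of any dimension. Compactness is then a more delicate matter. The identity which controls $F_A^-$ by $F_A^+$ may fail, and there may be too few basic gauge transformations to control the harmonic part of a connection.

Kordyukov, Lejmi and Weber~\cite{KLW} proved compactness, and defined basic Seiberg--Witten invariants, under two hypotheses which exclude these phenomena:
\begin{itemize}
\item[(T)] the foliation $\F$ is taut;
\item[(L)] the group $H^1(\F,\Z):=H^1(\F)\cap H^1(M,\Z)$ is a lattice of full rank in the basic cohomology $H^1(\F)$.
\end{itemize}
Lin~\cite{Lin1} constructed a Bauer--Furuta refinement under the same two hypotheses. In codimension $3$ he defined an invariant without (T), but still under (L)~\cite{Lin2}. For related work see Renner's thesis~\cite{Ren} and Wang's foliated Donaldson theory~\cite{Wan}. Both hypotheses are restrictive. For instance, $H^1(\F,\Z)=0$ whenever the leaves are dense, see~\cite{SW}.

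The main result of this paper, Theorem~\ref{main}, assumes neither. It says that \emph{the irreducible solutions always have compact closure in the moduli space, and only finitely many transverse \spinc-structures carry any}. Both statements are uniform over compact sets of metrics and perturbations. It also says that the whole moduli space is compact if and only if either there is no reducible solution, or (L) holds and no non-zero exact basic $2$-form is anti-self-dual. Each of the last two conditions can fail, so compactness of the whole moduli space is false in general. The failure is confined to the reducible solutions, however. We therefore obtain invariants under the sole condition $b^+(\F)\geqslant2$, where $b^+(\F)$ is an index which reduces to the usual number in the taut case (Theorem~\ref{invariants}). We do not discuss wall crossing for $b^+(\F)\leqslant 1$. Finally, Theorem~\ref{taubes} gives non-zero invariants on foliations satisfying neither (T) nor (L). For taut foliations it proves the transversally symplectic non-vanishing result anticipated in~\cite{KLW}.

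The idea is to control the connection by the spinor. We normalize the spinor, as in the blow-up of Kronheimer and Mrowka~\cite{KM}. A commutator inequality from the theory of magnetic Schr\"odinger operators~\cite{AHS,Mon}, combined with unique continuation, then bounds the whole curvature. Next we fix the gauge by transformations which need not be basic, so that the transverse \spinc-structure is allowed to move. We show that a convergent sequence of spinors forces it to be eventually constant. This step uses an average along horizontal geodesics, in the spirit of Sarkaria's smoothing operators~\cite{Sar}.

The paper is organized as follows. Sections~\ref{s:trans} and~\ref{s:eq} fix the notation, define $b^+(\F)$ and state the equations. Section~\ref{s:comp} proves compactness and Section~\ref{s:inv} constructs the invariants. Section~\ref{s:van} contains the vanishing and non-vanishing theorems, and Section~\ref{s:ex} the examples.

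\section{Transverse structures}\label{s:trans}

Throughout, $M$ is closed, connected and oriented, and $\F$ is a transversally oriented Riemannian foliation of codimension $4$ with normal bundle $Q$. A \emph{transverse metric} is a holonomy invariant metric $g_Q$ on $Q$. Such metrics form a convex set. Together with a leafwise metric and a complement to $T\F$, a transverse metric defines a bundle-like metric $g$. The characteristic form $\chi_\F$ of $g$ does not depend on $g_Q$.

We write $\Omega_B^k$ for the real basic $k$-forms, $\Omega^\pm_B$ for the eigenspaces of the transverse Hodge operator $\bar\ast$ on $\Omega^2_B$, and $b_1=\dim H^1(\F)$. The $L^2$-adjoint of $d$ on basic forms is
\begin{equation}\label{delta}
\delta_B=-\bar\ast\,(d-\kappa_B\wedge)\,\bar\ast,
\end{equation}
where $\kappa_B$ is the basic part of the mean curvature form~\cite{Ton}. The foliation is \emph{taut} if the mean curvature of some bundle-like metric vanishes. For such a metric, $\int_Md\gamma\wedge\chi_\F=0$ for all $\gamma\in\Omega^3_B$. We use freely the basic Hodge decomposition, and the fact that basic transversally elliptic operators are Fredholm between Sobolev spaces of basic sections and satisfy elliptic regularity~\cite{Kac,KLW}.

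Fix finitely many foliated charts $U_j\times V_j$, each extending to a slightly larger one, where $U_j$ and $V_j\subset\R^4$ are balls. Fix smaller concentric balls $V_j'$ such that the sets $U_j\times V_j'$ still cover $M$. Basic objects descend to each $V_j$. Their Sobolev norms on $M$ are equivalent to the sum of their norms on the $V_j$, and also to the sum of their norms on the $V_j'$. Interior estimates in dimension $4$ therefore give global estimates on $M$. We write $V$ for any of the $V_j$.

\begin{lem}\label{nodal}
Let $s\not\equiv0$ be a smooth basic section which descends on each $V$ to a solution of $(D+S)s=0$, with $D$ a Dirac operator and $S$ a smooth bundle map. Then the zero set of $s$ has measure zero. This applies in particular to closed anti-self-dual basic $2$-forms.
\end{lem}

\begin{proof}
A smooth section vanishes to infinite order at almost every point of its zero set. The operator $(D+S)^2$ has the principal symbol of a Laplacian. By Aronszajn's theorem~\cite{Aro}, a solution vanishing to infinite order at one point vanishes on all of $V$. As $M$ is connected, this would give $s\equiv0$. For the last assertion take $D=d+d^*$ on $V$.
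\end{proof}

Let $Z\subset\Omega_B^1$ be the space of closed forms. The kernel of $d^+:\Omega^1_B/Z\to\Omega^+_B$ has dimension
\[
\varepsilon(g_Q):=\dim\left(d\Omega^1_B\cap\Omega_B^-\right),
\]
and its cokernel is isomorphic to
\[
P^+(g):=\{\beta\in\Omega_B^+\mid d\beta=\kappa_B\wedge\beta\}.
\]
Both are finite-dimensional, and we define
\[
b^+(\F):=\dim P^+(g)-\varepsilon(g_Q).
\]

\begin{prop}\label{bplus}
\begin{enumerate}
\item The integer $b^+(\F)$ does not depend on $g$.
\item If $\F$ is taut, then $\varepsilon(g_Q)=0$ for every $g_Q$, and $b^+(\F)$ is the dimension of the space of closed self-dual basic $2$-forms.
\item For an open dense set of transverse metrics, $\varepsilon(g_Q)=0$ or $P^+(g)=0$. In particular $\min_g\dim P^+(g)=\max(b^+(\F),0)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\delta_B$ be defined by one fixed metric. For every $g_Q$ the operator $\delta_B\oplus d^+:\Omega^1_B\to\Omega^0_B\oplus\Omega^+_B$ is transversally elliptic, because a decomposable anti-self-dual form is zero. Its kernel has dimension $b_1+\varepsilon(g_Q)$ and its cokernel has dimension $1+\dim P^+(g)$. Hence
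\begin{equation}\label{index}
\ind(\delta_B\oplus d^+)=b_1-1-b^+(\F).
\end{equation}
The index is constant on the convex set of transverse metrics.

(2) Use the characteristic form of a metric with minimal leaves. If $d\alpha$ is anti-self-dual, then $\|d\alpha\|_{L^2}^2=-\int_Md(\alpha\wedge d\alpha)\wedge\chi_\F=0$. Moreover $\kappa_B=0$ for this metric.

(3) We adapt the usual generic metrics argument~\cite[\S4.3]{DK}. Openness follows from the upper semicontinuity of $\varepsilon$. Suppose that there are non-zero forms $\omega\in d\Omega^1_B\cap\Omega^-_B$ and $\beta\in P^+(g)$. Consider the basic map $m=\langle\cdot,\omega\rangle\beta$ from $\Lambda^-Q^*$ to $\Lambda^+Q^*$. For small $t$, the graph of $tm$ is the anti-self-dual bundle of a unique transverse metric $g_t$ with the volume form of $g_Q$. Then $\varepsilon(g_t)$ is the dimension of the kernel of $d^+-t\,m\,d^-$ on $\Omega^1_B/Z$. By Lemma~\ref{nodal},
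\[
\langle m\omega,\beta\rangle_{L^2}=\int_M|\omega|^2|\beta|^2>0.
\]
So $m\,d^-$ induces a non-zero map from the kernel of $d^+$ to its cokernel. Hence $\varepsilon(g_t)<\varepsilon(g_Q)$ for small $t\neq0$. Repeating this finitely often proves density.
\end{proof}

\section{Basic Seiberg--Witten equations}\label{s:eq}

Let $\W=\W^+\oplus\W^-$ be the spinor bundle of an ordinary \spinc-structure on the vector bundle $Q$. Denote Clifford multiplication by $\bullet$ and put $L=\det\W^+$. A Hermitian connection $A$ on $L$ and the transverse Levi-Civita connection induce a connection $\nabla^A$ on $\W$, and $\nabla^{A+2ia}=\nabla^A+ia$. If the curvature $F_A$ is basic, then $\nabla^A$ is flat along the leaves, and $(\W,\nabla^A)$ descends to each $V$. Two such connections make $\W$ into the same foliated bundle exactly when their difference is basic.

A \emph{transverse \spinc-structure} $\rho$ thus consists of $\W$ together with an affine space $\mathcal K_B=A_0+i\Omega^1_B$ of connections with basic curvature. Its \emph{basic spinors} $\Gamma_B(\W^\pm)$ are the sections which are parallel along the leaves. An isomorphism is an isomorphism of the underlying \spinc-structures which matches the spaces $\mathcal K_B$. A map $u:M\to S^1$ acts by
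\[
u\cdot(A,\psi)=(A-2u^{-1}du,\,u\psi).
\]
It preserves $\mathcal K_B$ if and only if it is basic. So the automorphism group of $\rho$ is the group $\mathcal G_B$ of basic maps to $S^1$. One ordinary \spinc-structure can underlie uncountably many transverse ones, as happens for a dense linear flow on $T^5$.

Two transverse metrics are related by a unique positive symmetric automorphism of $Q$, which is basic. Transporting Clifford multiplication by it, we regard $\W$, $\mathcal K_B$ and the leafwise part of $\nabla^A$ as independent of $g_Q$.

A \emph{parameter} is a triple $\p=(g_Q,\theta,\mu)$ with $\theta\in\Omega^1_B$ and $\mu\in\Omega^2_B$. Parameters carry the $C^\infty$-topology. Put
\[
\D^A=\sum_{k=1}^4e_k\bullet\nabla^A_{e_k},\qquad \D^A_\theta=\D^A+\theta\bullet,
\]
where $\{e_k\}$ is a local orthonormal frame of $Q$. The \emph{basic Seiberg--Witten equations} for $(A,\psi)\in\mathcal K_B\times\Gamma_B(\W^+)$ are
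\begin{equation}\label{sw}
\D^A_\theta\psi=0,\qquad F_A^+=\sigma(\psi)+i\mu^+.
\end{equation}
Here $\sigma(\psi)$ is the imaginary self-dual form acting on $\W^+$ as $\psi\otimes\psi^*-\frac12|\psi|^2$.

The equations of~\cite{KLW} are the case $\theta=-\frac12\kappa_B$, for which $\D^A_\theta$ is symmetric on basic spinors~\cite{HR}. In general the adjoint of $\D^A_\theta$ is therefore $\D^A_{-\kappa_B-\theta}$. Allowing any $\theta$ removes the leafwise metric from the equations, and will be useful in Section~\ref{s:van}.

Let $\M_{\rho,\p}$ be the space of smooth solutions modulo $\mathcal G_B$, with the $C^\infty$-topology. It is second countable, so compactness can be tested on sequences. It is Hausdorff, because convergence of $u_n^{-1}du_n$ implies convergence of a subsequence of $u_n$. A solution is \emph{reducible} if $\psi\equiv0$.

Following~\cite{KM}, a \emph{blown-up solution} is a triple $(A,r,\phi)$ with $r\geqslant0$ and
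\begin{equation}\label{blow}
\|\phi\|_{L^2}=1,\qquad \D^A_\theta\phi=0,\qquad F_A^+=r^2\sigma(\phi)+i\mu^+.
\end{equation}
The $L^2$-norm here refers to a fixed volume form on $M$. Every irreducible solution equals $(A,r\phi)$ for a blown-up solution with $r>0$.

\section{Compactness of the moduli space}\label{s:comp}

In this section $\p$ ranges over a compact set of parameters, and $(A,r,\phi)$ is a blown-up solution for $\p$ and for an arbitrary $\rho$. The constants depend on the compact set, but not on $\rho$ or on the solution.

\subsection{Estimates of $\phi$ and $F_A^+$}

\begin{lem}\label{first}
We have $r+\sup_Mr|\phi|+\|\nabla^A\phi\|_{L^2}\leqslant C$ and
\begin{equation}\label{Fest}
\|F_A\|_{W^{1,2}}\leqslant C\left(1+\|F_A\|_{L^2}\right).
\end{equation}
\end{lem}

\begin{proof}
On $V$ we have the ordinary Weitzenb\"ock formula
\[
(\D^A)^2\phi=(\nabla^A)^*\nabla^A\phi+\tfrac14s^T\phi+\tfrac12F_A^+\bullet\phi,
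\]
where $s^T$ is the transverse scalar curvature. The left side equals $-\D^A(\theta\bullet\phi)$, which is bounded pointwise by $C(|\phi|+|\nabla^A\phi|)$. Take the inner product with $\phi$ and use $(\sigma(\phi)\bullet\phi,\phi)=\frac12|\phi|^4$. After absorbing the cross term, we get
\begin{equation}\label{diffineq}
\Delta|\phi|^2+|\nabla^A\phi|^2+\tfrac12r^2|\phi|^4\leqslant C|\phi|^2,
\end{equation}
where $\Delta$ is the non-negative Laplacian of $(V,g_Q)$.

A maximum of $|\phi|$ on $M$ projects to an interior maximum in some $V$, where \eqref{diffineq} gives $r^2|\phi|^2\leqslant 2C$. Since $\|\phi\|_{L^2}=1$, this also bounds $r$. Integrating \eqref{diffineq} against a cut-off function on $V_j$ which equals $1$ on $V_j'$ bounds $\|\nabla^A\phi\|_{L^2}$.

The curvature equation now gives $|F_A^+|\leqslant C$ and $|\nabla F_A^+|\leqslant C(1+|\nabla^A\phi|)$. On $V$ we have $dF_A=0$ and $d\,\bar\ast F_A=2\,dF_A^+$. Hence \eqref{Fest} follows from the interior estimate for $d+d^*$.
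\end{proof}

\subsection{The curvature bound}

The next proposition replaces hypothesis (T). It uses no topological information about $L$.

\begin{prop}\label{curv}
We have $\|F_A\|_{W^{1,2}}\leqslant C$.
\end{prop}

\begin{proof}
Let $y_1,\dots,y_4$ be the coordinates on $V$ and put $\nabla_k=\nabla^A_{\partial/\partial y_k}$. Then $[\nabla_k,\nabla_l]=\frac12(F_A)_{kl}+R_{kl}$, where $R_{kl}$ depends only on $g_Q$. For real $\zeta\in C_c^\infty(V)$, integration by parts gives
\[
\int_V\zeta\,([\nabla_k,\nabla_l]\phi,\phi)\,dy=\int_V\Big((\nabla_k\phi,\nabla_l(\zeta\phi))-(\nabla_l\phi,\nabla_k(\zeta\phi))\Big)dy.
\]
By Lemma~\ref{first} it follows that
\begin{equation}\label{magnetic}
\Big|\int_V\zeta\,(F_A)_{kl}\,|\phi|^2\,dy\Big|\leqslant C_\zeta.
\end{equation}

By \eqref{Fest} it suffices to bound $\|F_A\|_{L^2}$. Suppose that $t_n=\|F_{A_n}\|_{L^2}\to\infty$ for blown-up solutions $(A_n,r_n,\phi_n)$ with parameters $\p_n\to\p$. By \eqref{Fest}, the real basic forms $\omega_n=-iF_{A_n}/t_n$ are bounded in $W^{1,2}$. After passing to a subsequence, they converge in $L^2$ to a form $\omega\neq0$. This form is basic and closed. It is anti-self-dual for the limit metric, because $F_{A_n}^+$ is bounded. So it is smooth, and by Lemma~\ref{nodal} it is non-zero almost everywhere.

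By Kato's inequality and Lemma~\ref{first}, the functions $|\phi_n|$ are bounded in $W^{1,2}$. A subsequence converges in $L^2$ to a basic function $f$ with $\|f\|_{L^2}=1$. Since $\dim V=4$, the $|\phi_n|$ are also bounded in $L^4(V)$. Hence $|\phi_n|^2\to f^2$ weakly in $L^2(V)$. Divide \eqref{magnetic} by $t_n$ and pass to the limit. We obtain
\[
\int_V\zeta\,\omega_{kl}\,f^2\,dy=0
\]
for all $\zeta,k,l$ and in every chart. Thus $f^2\omega=0$, so $f=0$ almost everywhere. This is a contradiction.
\end{proof}

\subsection{The bootstrapping procedure}

\begin{lem}\label{boot}
For every $k\geqslant0$ we have $|\nabla^kF_A|+|(\nabla^A)^k\phi|\leqslant C_k$ on $M$.
\end{lem}

\begin{proof}
The statement is local and gauge invariant. On the ball $V$, trivialize the \spinc-structure so that $A=2ia$, where $a$ is coclosed for the Euclidean metric and has no normal component on $\partial V$. Then $\|a\|_{W^{1,2}}\leqslant C\|F_A\|_{L^2}$. In what follows we shrink the ball at each step, always keeping $V'$ in its interior.

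By Proposition~\ref{curv}, $a$ is bounded in $W^{2,2}$, hence in $L^{12}$. The Dirac equation reads $\D^0\phi=-(ia+\theta)\bullet\phi$, where $\D^0$ depends only on $g_Q$. As $\phi$ is bounded in $L^4$, the right side is bounded in $L^3$. So $\phi$ is bounded in $W^{1,3}\subset L^{12}$. The right side is then bounded in $L^6$, and $\phi$ is bounded in $W^{1,6}$.

For $k\geqslant1$ the space $W^{k,6}$ is an algebra. A $W^{k,6}$-bound on $\phi$ thus gives one on $d^+a$, by the curvature equation. Together with the gauge condition, this bounds $a$ in $W^{k+1,6}$. The Dirac equation then bounds $\phi$ in $W^{k+1,6}$. Induction on $k$ and the Sobolev embedding finish the proof.
\end{proof}

\subsection{Basic gauge fixing}

The following lemma replaces hypothesis (L). Its connections are not assumed to belong to the same transverse \spinc-structure.

\begin{lem}\label{rigid}
Let $A_n\to A$ in $C^\infty$ be Hermitian connections on $L$ with basic curvatures. Let $\phi_n\to\phi$ in $C^\infty$ be sections of $\W^+$ which are parallel along the leaves for $\nabla^{A_n}$ and $\nabla^A$ respectively. Suppose that $\phi$ vanishes on no non-empty open set. Then, for large $n$, there are maps $u_n:M\to S^1$ such that $u_n\to1$ in $C^\infty$ and $(A_n-2u_n^{-1}du_n)-A$ is basic.
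\end{lem}

\begin{proof}
Write $A_n=A+2ib_n$. Then $b_n\to0$, and $db_n$ is basic. The functions $h_n=(\phi_n,\phi)$ converge to $|\phi|^2$ and satisfy
\begin{equation}\label{leaf}
Xh_n=-ib_n(X)h_n\qquad\text{for all }X\in T\F.
\end{equation}
We construct a nowhere vanishing solution of the same equation.

Fix a bundle-like metric. Choose $R>0$ so small that every ball of radius $2R$ in $M$ lies in one of our charts. For $\xi\in Q_x\cong T_x\F^\perp$ let $\gamma_\xi(t)=\exp_x(t\xi)$, $0\leqslant t\leqslant1$. Define
\[
H_n(x)=\int_{\xi\in Q_x,\ |\xi|\leqslant R}\exp\Big(i\int_{\gamma_\xi}b_n\Big)\,h_n(\gamma_\xi(1))\,d\xi.
\]
These functions converge in $C^\infty$ to $H(x)=\int_{|\xi|\leqslant R}|\phi|^2(\gamma_\xi(1))\,d\xi$.

Consider a chart $U\times V$ containing the ball of radius $2R$ about a given point, and let $x$ vary near that point. The projection $\pi:U\times V\to V$ is a Riemannian submersion. So $\pi\circ\gamma_\xi$ is the geodesic $\bar\gamma_\eta$ of $V$ with initial velocity $\eta=\pi_*\xi$, and $\pi_*:Q_x\to T_{\pi(x)}V$ is an isometry. The function $|\phi|^2$ descends to $V$ and vanishes on no open set, so $H(x)>0$.

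Since $db_n$ is basic and the chart is contractible, we can write $b_n=\pi^*\bar b+dv$ there. By \eqref{leaf}, $e^{iv}h_n=\bar h\circ\pi$ for a function $\bar h$ on $V$. Therefore
\[
e^{iv(x)}H_n(x)=\int_{\eta\in T_{\pi(x)}V,\ |\eta|\leqslant R}\exp\Big(i\int_{\bar\gamma_\eta}\bar b\Big)\,\bar h(\bar\gamma_\eta(1))\,d\eta.
\]
The right side depends only on $\pi(x)$. Hence $H_n$ satisfies \eqref{leaf}.

As $M$ is compact and $H>0$, the function $H_n$ has no zero for large $n$. Put $u_n=|H_n|/H_n$. Then $u_n\to1$, and $u_n^{-1}du_n=ib_n$ on $T\F$. So the form $2ib_n-2u_n^{-1}du_n$ vanishes on $T\F$. Its differential is basic, so the form itself is basic.
\end{proof}

\subsection{Compactness}

\begin{prop}\label{seq}
Let $\p_n\to\p$, let $\rho_n$ be arbitrary transverse \spinc-structures, and let $(A_n,r_n,\phi_n)$ be blown-up solutions for $(\rho_n,\p_n)$. After passing to a subsequence, there are a transverse \spinc-structure $\rho$ and isomorphisms $\rho_n\to\rho$ under which $(A_n,r_n,\phi_n)$ converges in $C^\infty$ to a blown-up solution for $(\rho,\p)$. If all the $\rho_n$ are equal, one may take $\rho=\rho_n$ and the isomorphisms in $\mathcal G_B$.
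\end{prop}

\begin{proof}
By Lemma~\ref{boot}, the forms $F_{A_n}$ are bounded in $C^\infty(M)$. So the real Chern classes of the determinant bundles $L_n$ take finitely many values. The ordinary \spinc-structures on $Q$ form a torsor under the finitely generated group $H^2(M,\Z)$, and twisting by a class $e$ changes $c_1(L)$ by $2e$. Hence only finitely many of them occur. Passing to a subsequence, we identify all the spinor bundles with a single $\W$.

Fix any Hermitian connection $A_*$ on $L$. We apply ordinary Hodge theory on $M$, with gauge transformations which need not be basic. They make $A_n-A_*$ coclosed. Since $H^1(M,\R)/H^1(M,\Z)$ is compact, they can also be chosen to make its harmonic part bounded. Then $A_n-A_*$ is bounded in $C^\infty$. The transformed $\phi_n$ is parallel along the leaves for the transformed $A_n$, and its transverse covariant derivatives are bounded by Lemma~\ref{boot}. So $\phi_n$ is bounded in $C^\infty$ as well.

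A subsequence of $(A_n,r_n,\phi_n)$ thus converges in $C^\infty$ to some $(A,r,\phi)$. The curvature $F_A$ is basic, so $A+i\Omega^1_B$ defines a transverse \spinc-structure $\rho$. The spinor $\phi$ is basic for $\rho$, and \eqref{blow} holds. By Lemma~\ref{nodal}, $\phi$ vanishes on no open set. Now Lemma~\ref{rigid} provides further gauge transformations which put $A_n$ into $A+i\Omega^1_B$ and do not change the limit. The composed transformations are the required isomorphisms $\iota_n:\rho_n\to\rho$.

If all the $\rho_n$ are equal, fix an index $n_0$ in the subsequence and use $\iota_{n_0}^{-1}\iota_n\in\mathcal G_B$.
\end{proof}

\begin{thm}\label{main}
Let $\F$ be any transversally oriented Riemannian foliation of codimension $4$ on a closed connected oriented manifold $M$. Let $\mathcal C$ be a compact set of parameters.
\begin{enumerate}
\item Up to isomorphism, only finitely many transverse \spinc-structures admit an irreducible solution of \eqref{sw} for some $\p\in\mathcal C$.
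\item For every $\rho$, the irreducible solutions have compact closure in the parametrized moduli space $\bigcup_{\p\in\mathcal C}\{\p\}\times\M_{\rho,\p}$, in the $C^\infty$-topology.
\item The reducible locus of $\M_{\rho,\p}$ is either empty or homeomorphic to
\[
T^\ell\times\R^{\,b_1-\ell+\varepsilon(g_Q)},\qquad \ell=\operatorname{rank}H^1(\F,\Z).
\]
Consequently $\M_{\rho,\p}$ is compact if and only if either it contains no reducible solution, or $\ell=b_1$ and $\varepsilon(g_Q)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Statement (1) is immediate from Proposition~\ref{seq}. The same proposition shows that the blown-up solutions for $\rho$ over $\mathcal C$ form a compact space modulo $\mathcal G_B$. Its image under $(A,r,\phi)\mapsto(A,r\phi)$ is compact and contains all irreducible solutions. This proves (2).

If $(A_0,0)$ is a solution, then the reducible solutions are the pairs $(A_0+2ia,0)$ with $d^+a=0$. Modulo the identity component of $\mathcal G_B$ they form the vector space $\ker(\delta_B\oplus d^+)$. This space has dimension $b_1+\varepsilon(g_Q)$ and contains $H^1(\F)$. A closed basic $1$-form with periods in $2\pi\Z$ is of the form $-iu^{-1}du$ with $u\in\mathcal G_B$, and conversely. So the group of components of $\mathcal G_B$ acts by translations through the discrete subgroup $2\pi H^1(\F,\Z)$. This gives the stated homeomorphism. The reducible locus is closed, so the criterion follows from (2).
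\end{proof}

By Proposition~\ref{bplus}(2), the compactness theorem of~\cite{KLW} is a special case of (3). By Proposition~\ref{bplus}(3), its conclusion also holds for non-taut foliations satisfying (L) and $b^+(\F)\geqslant0$, for a generic metric and every $\mu$.

\section{Transversality and basic Seiberg--Witten invariants}\label{s:inv}

Fix $\rho$ and $A_0\in\mathcal K_B$, and let $\delta_B$ be defined by a fixed metric. We work in basic $W^{k,2}$-spaces, $k\geqslant3$, on the slice $\delta_B(A-A_0)=0$. Solutions in this slice are smooth, and every gauge orbit meets it. The residual gauge group is an extension of $H^1(\F,\Z)$ by $S^1$. It acts properly, and freely on irreducible pairs, whatever the rank of $H^1(\F,\Z)$. By \eqref{index}, the linearization of \eqref{sw} modulo gauge at an irreducible solution is Fredholm of index
\[
d(\rho)=b_1-1-b^+(\F)+2\ind_{\mathbb C}\big(\D^A:\Gamma_B(\W^+)\to\Gamma_B(\W^-)\big).
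\]
Call $\p$ \emph{regular} for $\rho$ if there is no reducible solution and the linearization is onto at every solution.

\begin{lem}\label{onto}
At an irreducible solution $(A,\psi)$, the linearization of \eqref{sw} with respect to $(A,\psi,\mu)$ is onto. This remains true if $\mu$ varies only in a dense subspace of $\Omega^2_B$.
\end{lem}

\begin{proof}
The image is closed and of finite codimension. Let $(\beta,\eta)\in i\Omega_B^+\times\Gamma_B(\W^-)$ be $L^2$-orthogonal to it. Varying $\mu$ gives $\beta=0$. Varying $A$ then gives $\int_M\Re(ia\bullet\psi,\eta)=0$ for all $a\in\Omega^1_B$. Cut-off functions in a chart are not basic, so we test against the globally defined basic form
\[
a(X)=\Re(iX\bullet\psi,\eta).
\]
This gives $\int_M|a|^2=0$. Where $\psi\neq0$, the map $X\mapsto iX\bullet\psi$ is a real isomorphism from $Q$ to $\W^-$, so $\eta=0$ there. By Lemma~\ref{nodal} this set is dense, hence $\eta\equiv0$.
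\end{proof}

\begin{lem}\label{generic}
If $b^+(\F)\geqslant1$, every parameter can be made regular by an arbitrarily small change of $\mu$. If $b^+(\F)\geqslant2$, any two regular parameters are joined by a path over which there is no reducible solution and the parametrized moduli space is cut out transversally.
\end{lem}

\begin{proof}
Let $\nu$ range over a separable Banach space which maps continuously onto a dense subspace of $\Omega^2_B$. For example, take $\ell^1$-combinations of a suitably rescaled dense sequence. In the first case replace $\mu$ by $\mu+\nu$. In the second case take the segment $(g_t,\theta_t,\mu_t)$, $0\leqslant t\leqslant 1$, between the two parameters, and replace $\mu_t$ by $\mu_t+t(1-t)\nu$. By Lemma~\ref{onto} and the Sard--Smale theorem, the irreducible solutions are cut out transversally for a residual set of $\nu$.

Reducible solutions are given by the equation $F_A^+=i\mu^+$, which we consider on $A_0+i(\Omega^1_B/Z)$. It is Fredholm of index $-b^+(\F)$ for a single parameter, and of index $1-b^+(\F)$ with the additional variable $t\in(0,1)$. Its linearization is onto once $\nu$ is allowed to vary. In both cases the index is negative. By Sard--Smale there is no solution for a residual set of $\nu$. Note that this argument is not affected by jumps of $\varepsilon(g_t)$.
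\end{proof}

For regular $\p$, Theorem~\ref{main} shows that $\M_{\rho,\p}$ is a closed manifold of dimension $d(\rho)$. It is oriented in the usual way~\cite{Mor}. Scaling $\psi$ to zero deforms the gauge-fixed linearization, gauge equivariantly, to the direct sum of $\delta_B\oplus d^+$ and a complex linear operator. So an orientation of the determinant line of $\delta_B\oplus d^+$ orients $\M_{\rho,\p}$. We fix such an orientation. By convexity it determines one for every $g_Q$.

Dividing the solutions only by those $u\in\mathcal G_B$ which equal $1$ at a base point gives a principal circle bundle over $\M_{\rho,\p}$. Let $e$ be its Euler class.

\begin{defn}
Suppose that $b^+(\F)\geqslant2$ and that $\p$ is regular for $\rho$. The \emph{basic Seiberg--Witten invariant} is
\[
\SW(\F,\rho)=\big\langle e^{d(\rho)/2},[\M_{\rho,\p}]\big\rangle\in\Z
\]
if $d(\rho)$ is even and non-negative, and is zero otherwise.
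\end{defn}

\begin{thm}\label{invariants}
Let $\F$ be as in Theorem~\ref{main}, with $b^+(\F)\geqslant2$. Then $\SW(\F,\rho)$ is independent of the regular parameter, and in particular of the bundle-like metric. It is non-zero for only finitely many $\rho$ up to isomorphism. Under \textup{(T)} and \textup{(L)} it is the invariant of~\cite{KLW}.
\end{thm}

\begin{proof}
Join two regular parameters by a path as in Lemma~\ref{generic}. All solutions over the path are irreducible, so the parametrized moduli space is compact by Theorem~\ref{main}(2). It is an oriented cobordism over which the circle bundle extends. This proves independence.

Suppose that pairwise non-isomorphic structures $\rho_1,\rho_2,\dots$ have non-zero invariants. Fix $g_Q$ and choose $\mu_n\to0$ such that $(g_Q,0,\mu_n)$ is regular for $\rho_n$. Each $\rho_n$ then has an irreducible solution, which contradicts Theorem~\ref{main}(1).

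The last assertion follows by taking $\theta=-\frac12\kappa_B$ and using Proposition~\ref{bplus}(2).
\end{proof}

\section{Vanishing and non-vanishing theorems}\label{s:van}

The vanishing argument of~\cite{KLW} carries over to the new invariants.

\begin{prop}\label{psc}
If $b^+(\F)\geqslant2$ and some transverse metric has $s^T>0$, then $\SW(\F,\rho)=0$ for all $\rho$.
\end{prop}

\begin{proof}
Take $\theta=-\frac12\kappa_B$ and put $\bar\nabla=\nabla^A-\frac12\kappa_B$. On basic spinors one has $(\D^A_\theta)^2=\bar\nabla^*\bar\nabla+\frac14s^T+\frac12F_A\bullet$, see~\cite[Section~4]{KLW}. A solution therefore satisfies
\[
0=\int_M\Big(|\bar\nabla\psi|^2+\tfrac14s^T|\psi|^2+\tfrac14|\psi|^4+\tfrac12(i\mu^+\bullet\psi,\psi)\Big).
\]
For small $\mu$ this forces $\psi\equiv0$. So the moduli space is empty for a regular parameter with small $\mu$.
\end{proof}

Now let $\omega$ be a basic $2$-form such that $\omega\wedge\omega$ is a positive transverse volume form. Polar decomposition with respect to a transverse metric gives a basic almost complex structure $J$ on $Q$ for which $\omega(\cdot,J\cdot)$ is a transverse metric. Let $\rho_\omega$ be the associated transverse \spinc-structure. It has
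\[
\W^+=\Lambda^{0,0}Q^*\oplus\Lambda^{0,2}Q^*,\qquad\W^-=\Lambda^{0,1}Q^*,\qquad a\bullet=\sqrt2\big(a^{0,1}\wedge-(a^{0,1}\wedge)^*\big).
\]
The following proof adapts Taubes' argument~\cite{Tau}, in the form given in~\cite{HT}. The condition that $\omega$ be closed has to be twisted by the mean curvature.

\begin{thm}\label{taubes}
Suppose that $b^+(\F)\geqslant2$. Let $\omega\in\Omega^2_B$ satisfy $\omega\wedge\omega>0$ and $d\omega=\kappa_B\wedge\omega$ for some bundle-like metric. Then $\SW(\F,\rho_\omega)=\pm1$. In particular, this holds if $\F$ is taut and $\omega$ is a transverse symplectic form.
\end{thm}

\begin{proof}
By \eqref{delta} we have $\delta_B\bar\ast\omega=0$, that is, $\int_Md\gamma\wedge\omega\wedge\chi_\F=0$ for all basic $1$-forms $\gamma$. This identity does not involve $g_Q$. We replace $g_Q$ by $\omega(\cdot,J\cdot)$ and keep $\chi_\F$. Then $|\omega|^2=2$ and
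\begin{equation}\label{stokes}
\int_M\langle d\gamma,\omega\rangle=0\qquad\text{for all }\gamma\in\Omega^1_B\otimes\mathbb C.
\end{equation}

Let $\bar\partial^*$ be the $L^2$-adjoint of $\bar\partial$ on basic forms. The operator $\sqrt2(\bar\partial+\bar\partial^*)$ on $\Gamma_B(\W^+)$ is basic and has the symbol of $\D^A$. Every basic complex linear map $\W^+\to\W^-$ is Clifford multiplication by a complex basic $1$-form. So this operator equals $\D^{A_0}_\theta$ for suitable $A_0$ and real $\theta$. For a constant $\lambda>0$, choose $i\mu=F_{A_0}-\frac{i\lambda}4\omega$.

Write $A=A_0+2ia$, $\psi=(\alpha,\beta)$, $d_a=d+ia\wedge$ and $\xi=d_a\alpha$. The component of $\sigma(\psi)$ along $\omega$ is $\frac i4(|\alpha|^2-|\beta|^2)\omega$, and its $(0,2)$-part is $\frac12\bar\alpha\beta$. So \eqref{sw} becomes
\begin{equation}\label{system}
\xi^{0,1}+\bar\partial_a^*\beta=0,\qquad(i\,da)^{0,2}=\tfrac14\bar\alpha\beta,\qquad\langle da,\omega\rangle=\tfrac14(|\alpha|^2-|\beta|^2-\lambda).
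\end{equation}
We use two pointwise identities, valid for every complex basic $1$-form $\xi$:
\begin{equation}\label{ids}
\langle i\xi\wedge\bar\xi,\omega\rangle=|\xi|^2-2|\xi^{0,1}|^2,\qquad\bar\partial_a\xi^{0,1}=(d_a\xi)^{0,2}-N(\xi^{1,0}).
\end{equation}
Here $N(\xi^{1,0})=(d\xi^{1,0})^{0,2}$ is the Nijenhuis tensor. Put $c=2\sup|N|$ and fix $\lambda>c^2$. All norms below are $L^2$-norms.

\emph{Uniqueness.} We have $d(\bar\alpha\xi)=\bar\xi\wedge\xi+i|\alpha|^2da$. Apply \eqref{stokes} to $\bar\alpha\xi$ and to $a$. With \eqref{ids} and the last equation of \eqref{system}, this gives
\begin{align*}
2\|\xi^{0,1}\|^2&=\|\xi\|^2+\int_M(|\alpha|^2-\lambda)\langle da,\omega\rangle\\
&=\|\xi\|^2+\frac14\int_M\Big((|\alpha|^2-\lambda)^2+\lambda|\beta|^2-|\alpha|^2|\beta|^2\Big).
\end{align*}
On the other hand $d_a\xi=i\alpha\,da$, so the first two equations of \eqref{system} give
\[
2\|\xi^{0,1}\|^2=-2\Re\langle\bar\partial_a\xi^{0,1},\beta\rangle_{L^2}\leqslant-\frac12\int_M|\alpha|^2|\beta|^2+c\|\xi\|\|\beta\|.
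\]
Therefore
\[
\|\xi\|^2+\frac\lambda4\|\beta\|^2+\frac14\int_M(|\alpha|^2-\lambda)^2\leqslant c\|\xi\|\|\beta\|.
\]
Since $\lambda>c^2$, we conclude that $\xi=0$, $\beta=0$ and $|\alpha|^2=\lambda$. The basic gauge transformation $\sqrt\lambda/\alpha$ takes the solution to $(a,\alpha,\beta)=(0,\sqrt\lambda,0)$, which does solve \eqref{system}. So the moduli space is a single irreducible point.

\emph{Regularity.} Let $(\dot a,f,\dot\beta)$ solve the linearized equations at this point. After an infinitesimal gauge transformation, $f$ is real. With $\xi=df+i\sqrt\lambda\,\dot a$, the linearized equations are
\[
\xi^{0,1}+\bar\partial^*\dot\beta=0,\qquad(d\xi)^{0,2}=\tfrac\lambda4\dot\beta,\qquad\langle d\dot a,\omega\rangle=\tfrac12\sqrt\lambda\,f.
\]
We have $i\xi\wedge\bar\xi=2\sqrt\lambda\,df\wedge\dot a$. Applying \eqref{stokes} to $f\dot a$ gives $2\|\xi^{0,1}\|^2=\|\xi\|^2+\lambda\|f\|^2$. As before, $2\|\xi^{0,1}\|^2\leqslant-\frac\lambda2\|\dot\beta\|^2+c\|\xi\|\|\dot\beta\|$. Hence $\xi$, $f$ and $\dot\beta$ vanish, and so does $\dot a$. The linearization is thus injective modulo gauge.

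Finally, consider the basic real isomorphisms
\[
a\mapsto a^{0,1},\qquad(h,\gamma)\mapsto\big(\tfrac12(h-i\langle\gamma,\omega\rangle),\gamma^{0,2}\big).
\]
They identify the symbol of $\delta_B\oplus d^+$ with that of $\bar\partial^*\oplus\bar\partial$ on $(0,1)$-forms. The latter operator is the adjoint of $\D^{A_0}_\theta/\sqrt2$. So $d(\rho_\omega)=0$, the linearization is onto, and $\SW(\F,\rho_\omega)=\pm1$.
\end{proof}

The Reeb foliation of a $K$-contact structure with contact form $\eta$ is Riemannian and taut, and $d\eta$ is a transverse symplectic form. We obtain the following statement, which was proved for Sasakian manifolds in~\cite{KLW} and expected there in general.

\begin{cor}
Let $\F$ be the Reeb foliation of a closed connected $K$-contact $5$-manifold, with $b^+(\F)\geqslant2$. Then $\SW(\F,\rho_{d\eta})=\pm1$, and $\F$ has no transverse metric of positive scalar curvature.
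\end{cor}

\section{Examples}\label{s:ex}

The first two examples show that each condition in Theorem~\ref{main}(3) can fail while the other holds. In both, $Q$ has a global basic orthonormal frame. We use the resulting trivial transverse \spinc-structure and $\mu=0$, so that the trivial connection is a reducible solution.

\begin{ex}\label{torus}
Let $\F$ be a linear flow on $T^5$ with dense orbits. It is taut, and its basic forms have constant coefficients. Thus $b_1=4$, $b^+(\F)=3$ and $H^1(\F,\Z)=0$. The reducible locus is $\R^4$, so the moduli space is not compact. Nevertheless the invariants are defined, and $\SW(\F,\rho_\omega)=\pm1$ for every basic $\omega$ with $\omega\wedge\omega>0$.
\end{ex}

\begin{ex}
We start from Carri\`ere's flow~\cite{Car}. Let $B\in SL_2(\Z)$ have an eigenvalue $e^c>1$, and let $y\neq0$ be a linear function on $\R^2$ with $y\circ B=e^cy$. Let $Y$ be the quotient of $T^2\times\R$ by $(x,t)\mapsto(Bx,t+1)$. The forms $dt$ and $\eta=e^{-ct}dy$ descend to $Y$ and satisfy $d\eta=-c\,dt\wedge\eta$. They define a Riemannian flow, and $H^1(Y,\R)$ is spanned by the integral class $[dt]$.

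Give $M=Y\times Y$ the product foliation, with oriented orthonormal transverse coframe $(dt_1,\eta_1,dt_2,\eta_2)$. Hypothesis (L) holds. However,
\[
d(\eta_1-\eta_2)=-c\,(dt_1\wedge\eta_1-dt_2\wedge\eta_2)
\]
is anti-self-dual. The connections $is(\eta_1-\eta_2)$, $s\in\R$, are reducible solutions with unbounded curvature.
\end{ex}

The last example has a non-zero invariant although both (T) and (L) fail.

\begin{ex}
Let $\F$ be a Lie foliation with dense leaves, modelled on a $4$-dimensional Lie algebra $\mathfrak g$. Basic functions are constant, so the basic complex is $\Lambda^*\mathfrak g^*$ and $H^1(\F,\Z)=0$. The operator $\delta_B\oplus d^+$ acts between two spaces of dimension $4$. So \eqref{index} gives
\[
b^+(\F)=b_1-1=\dim\big(\mathfrak g/[\mathfrak g,\mathfrak g]\big)-1.
\]
Suppose that $b_1\geqslant3$. Then $P^+(g)$ contains a form $\omega\neq0$. It is self-dual and has constant length, so $\omega\wedge\omega>0$. By Theorem~\ref{taubes}, $\SW(\F,\rho_\omega)=\pm1$.

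A non-taut instance comes from a classical arithmetic construction, see~\cite[Appendix~E]{Mol}. Let $\mathcal O$ be the ring of integers of a totally real cubic field, and let $E\cong\Z^2$ be its group of totally positive units. By Dirichlet's theorem, the three real embeddings make $\mathcal O\rtimes E$ a cocompact lattice in
\[
S=\R^3\rtimes\{t\in\R^3\mid t_1+t_2+t_3=0\},
\]
where $t$ multiplies the coordinate $x_j$ by $e^{t_j}$. The left-invariant forms $dt_1$ and $\eta=e^{-t_1}dx_1$ define a Lie foliation on $(\mathcal O\rtimes E)\backslash S$, modelled on the affine algebra $\mathfrak{aff}(\R)$. Its leaves are dense, because $x_1(\mathcal O)$ and $t_1(E)$ are dense in $\R$.

Take the product with a dense linear flow on $T^3$, defined by constant forms $\zeta_1,\zeta_2$. We get a foliation with dense leaves on a closed $8$-manifold, with $\mathfrak g=\mathfrak{aff}(\R)\oplus\R^2$. Here $b_1=3$, so (L) fails and $b^+(\F)=2$. The transverse volume form equals $-d(\eta\wedge\zeta_1\wedge\zeta_2)$, so (T) fails too. By the above, $\SW(\F,\rho_\omega)=\pm1$.
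\end{ex}

\begin{thebibliography}{99}

\bibitem{Aro} N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. \textbf{36} (1957), 235--249.

\bibitem{AHS} J.~Avron, I.~Herbst and B.~Simon, \emph{Schr\"odinger operators with magnetic fields. I. General interactions}, Duke Math. J. \textbf{45} (1978), 847--883.

\bibitem{Car} Y.~Carri\`ere, \emph{Flots riemanniens}, Ast\'erisque \textbf{116} (1984), 31--52.

\bibitem{DK} S.~K. Donaldson and P.~B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem{Kac} A.~El Kacimi-Alaoui, \emph{Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math. \textbf{73} (1990), 57--106.

\bibitem{HR} G.~Habib and K.~Richardson, \emph{A brief note on the spectrum of the basic Dirac operator}, Bull. London Math. Soc. \textbf{41} (2009), 683--690.

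\bibitem{HT} M.~Hutchings and C.~H. Taubes, \emph{An introduction to the Seiberg--Witten equations on symplectic manifolds}, in: Symplectic geometry and topology, IAS/Park City Math. Ser. \textbf{7}, Amer. Math. Soc., 1999.

\bibitem{KLW} Y.~Kordyukov, M.~Lejmi and P.~Weber, \emph{Seiberg--Witten invariants on manifolds with Riemannian foliations of codimension 4}, J. Geom. Phys. \textbf{107} (2016); arXiv:1506.08088.

\bibitem{KM} P.~Kronheimer and T.~Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem{Lin1} D.~Lin, \emph{Index of transverse Dirac operator and cohomotopy Seiberg--Witten invariant for codimension 4 Riemannian foliation}, arXiv:1903.02391.

\bibitem{Lin2} D.~Lin, \emph{Monopole Floer homology for codimension-3 Riemannian foliations}, arXiv:2007.05768.

\bibitem{Mol} P.~Molino, \emph{Riemannian foliations}, Progress in Mathematics \textbf{73}, Birkh\"auser, 1988.

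\bibitem{Mon} R.~Montgomery, \emph{Hearing the zero locus of a magnetic field}, Comm. Math. Phys. \textbf{168} (1995), 651--675.

\bibitem{Mor} J.~W. Morgan, \emph{The Seiberg--Witten equations and applications to the topology of smooth four-manifolds}, Princeton University Press, 1996.

\bibitem{Ren} A.~Renner, \emph{A foliated Seiberg--Witten theory}, Ph.D. thesis, University of Missouri, 2016.

\bibitem{Sar} K.~S. Sarkaria, \emph{A finiteness theorem for foliated manifolds}, J. Math. Soc. Japan \textbf{30} (1978), 687--696.

\bibitem{SW} K.~S{\l}owik and R.~Wolak, \emph{Basic Albanese maps of regular Riemannian foliations}, arXiv:2601.13853.

\bibitem{Tau} C.~H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994), 809--822.

\bibitem{Ton} P.~Tondeur, \emph{Geometry of foliations}, Birkh\"auser, 1997.

\bibitem{Wan} S.~Wang, \emph{A higher dimensional foliated Donaldson theory, I}, arXiv:1212.6774.

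\bibitem{Wit} E.~Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett. \textbf{1} (1994), 769--796.

\end{thebibliography}

\end{document}
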